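\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\III}{{\mathscr I}}
\newcommand{\VVV}{{\mathscr V}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Span}{span}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\begin{document}

\title[A self-dual Euler--Maclaurin formula]{A self-dual Euler--Maclaurin formula for weighted lattice point sums in arbitrary rational polytopes}
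\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a lattice polytope and $\varphi$ a homogeneous polynomial. Beck, Gunnells and Materov combined the sums of $\varphi$ over the lattice points in the faces of $qP$, weighted by Stanley's $g$-polynomials, into a polynomial $G_\varphi(q,y)$. They proved a functional equation for it, computed it by a Todd operator when $P$ is simple, and asked for such a formula in general. We give one, with an operator in closed form. No simple deformation of $P$ has to be chosen, because the operator turns the piecewise polynomial integral of $\varphi$ over the deformed polytope into a continuous function. The operator also has a symmetry that implies the functional equation. The construction extends to rational polytopes and arbitrary weights on the faces. We show that continuity cannot in general be improved to $C^1$, and we determine exactly when the product operator of the simple case remains valid.
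\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
Fix a lattice $M$ in an $n$-dimensional real vector space $V$. Write $N\subset V^*$ for the dual lattice, and normalize Lebesgue measure so that $M$ has covolume $1$. Let
\[
P=\{x\in V\mid \ip{x}{u_i}+\lambda_i\ge 0 \text{ for } 1\le i\le r\}
\]
be an $n$-dimensional lattice polytope with $r$ facets, where the $u_i\in N$ are primitive. Given a homogeneous polynomial $\varphi\colon V\to\CC$ of degree $d$, a nonempty face $F$ and an integer $q>0$, put $D_{\varphi,F}(q):=\sum_{m\in M\cap qF}\varphi(m)$. Beck--Gunnells--Materov \cite{bgm} introduced the polynomial
\begin{equation}\label{eq:G}
G_\varphi(q,y):=(1+y)^d\sum_F(1+y)^{\dim F}(-y)^{\codim F}\,\tilde g_F(-\tfrac1y)\,D_{\varphi,F}(q),
\end{equation}
in which $\tilde g_F$ is Stanley's $g$-polynomial of the face dual to $F$. They proved two theorems about it.

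\begin{itemize}
\item \emph{Reciprocity} \cite[Theorems 1.3 and 2.6]{bgm}. For every $P$,
\begin{equation}\label{eq:recip}
G_\varphi(q,y)=(-y)^{n+d}\,G_\varphi(-q,\tfrac1y).
\end{equation}
Both the Dehn--Sommerville relations and Ehrhart--Macdonald reciprocity are special cases.
\item \emph{A Todd operator formula} \cite[Theorem 1.5]{bgm}. For $b,h\in\RR^r$ put
\[
P[b]:=\{x\mid \ip{x}{u_i}+b_i\ge0\text{ for all }i\},\qquad \tilde P_q(h):=P[(1+y)q\lambda+h].
\]
If $P$ is \emph{simple}, then $G_\varphi(q,y)$ is obtained by applying an explicit series in the $\partial_i=\partial/\partial h_i$ to $\int_{\tilde P_q(h)}\varphi$ and setting $h=0$. The case $y=0$ is due to Khovanskii--Pukhlikov \cite{kp} and Brion--Vergne \cite{bv1}.
\end{itemize}
In \cite[\S1.6]{bgm} they asked whether the second theorem extends to polytopes that are not simple. We show that it does, with an operator that also accounts for the first theorem.

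\subsection{}
When $P$ is not simple, $\int_{\tilde P_q(h)}\varphi$ is only piecewise polynomial near $h=0$. The space of parameters $h$ is cut into \emph{chambers}, each of which determines a triangulation of the normal fan of $P$. Derivatives of the integral can jump from one chamber to the next, and $h=0$ is in the closure of them all.

For $y=0$, Brion--Vergne \cite{bv2} treat all rational polytopes by differentiating inside a chamber and letting $h$ tend to $0$. Szenes--Vergne \cite{sv} and Lenz \cite{lenz} studied how the resulting lattice point counts behave across walls, and Lenz described the operators that leave the volume function continuous. Cappell--Maxim--Sch\"urmann--Shaneson \cite{cmss} proved very general weighted Euler--Maclaurin formulas for simple lattice polytopes, their faces and their Minkowski summands. If $P$ is viewed as a summand of a simple polytope, the weights that arise count cones in a triangulation of its normal fan, and in general they are not $g$-polynomials. Linear combinations of formulas for single faces do yield $G_\varphi$, but the operator obtained in that way is tied to a chosen deformation. On the side of reciprocity, Maxim--Sch\"urmann \cite{ms} extended \eqref{eq:recip} to arbitrary weights on the faces of a lattice polytope by means of a duality on weights.

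Our first main result requires no choices. We write $\equiv$ for equality of operators modulo a monomial ideal that annihilates every polynomial piece of the integral (see \S\ref{ss:ideal}).

\begin{thm}\label{thm:intro1}
For every $n$-dimensional lattice polytope $P$, formula \eqref{eq:Tdlattice} below defines a series $\Td_y(P,\partial)\in\QQ[y][[\partial_1,\dots,\partial_r]]$ that depends only on the normal fan of $P$ in $N$ and has the following properties.
\begin{enumerate}
\item For all $\varphi$, $q\in\ZZ_{>0}$ and $y>-1$, the function $\Td_y(P,\partial)\int_{\tilde P_q(h)}\varphi$, defined at first for small $h$ in the chambers, extends continuously to a neighborhood of $h=0$, and
\[
G_\varphi(q,y)=\Td_y(P,\partial)\Bigl(\int_{\tilde P_q(h)}\varphi(x)\,dx\Bigr)\Bigr|_{h=0}.
\]
\item $\Td_y(P,\partial)\equiv\Td_{1/y}(P,-y\partial)$.
\item If $P$ is simple, $\Td_y(P,\partial)$ is congruent to the operator of \cite{bgm}. For any $P$, the operator $\Td_0(P,\partial)$ acts as that of Brion--Vergne.
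\item The operator of a product $P'\times P''$ is the product of the operators of $P'$ and $P''$.
\end{enumerate}
\end{thm}

Parts (1) and (2) together imply \eqref{eq:recip}. We prove them more generally for rational polytopes and arbitrary weights (Theorem~\ref{thm:main}), so that the duality of \cite{ms} also becomes an identity between operators. After replacing the operator by a congruent one, the derivatives in (1) may even be taken across the walls, in the sense of distributions (Proposition~\ref{prop:dist}).

Our second main result shows that a new operator is needed and that the regularity in (1) is optimal. The operator of \cite{bgm} is a sum of products, given by a formula \eqref{eq:prod} that makes sense for every $P$. We call it the \emph{product operator}.

\begin{thm}\label{thm:intro2}\leavevmode
\begin{enumerate}
\item The product operator of a lattice polytope computes all $G_\varphi(q,y)$, as a limit from each chamber, if and only if any $j\ge1$ facets with a common point meet in a face of codimension less than $2j$. This always holds for $n\le3$. For the pyramid over a $3$-cube, the product operator fails in every chamber.
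\item There is a $5$-dimensional lattice polytope for which no series in $\partial$ satisfies Theorem \ref{thm:intro1}(1) with an extension of class $C^1$, even for $y=0$.
\end{enumerate}
\end{thm}

\subsection{}
The proof of Theorem \ref{thm:intro1} has two parts. In Section \ref{s:cones} we extend the weights, which are attached to normal cones, to an additive function on the pieces of all triangulations at once, in a way that commutes with duality. This is the new ingredient. It uses fractional powers of a unipotent operator, whose matrix entries are zeta polynomials of posets. In Sections \ref{s:todd} and \ref{s:proof} we convert additivity into continuity, using the vertex expansion of \cite{bv1,bv2,bgm}. Section \ref{s:sharp} proves Theorem \ref{thm:intro2}, and Section \ref{s:ex} gives examples. We do not claim that the properties in Theorem \ref{thm:intro1} determine the operator uniquely.

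\section{A Reciprocity Theorem for Cones}\label{s:cones}

\subsection{}
From now on $P$ is only assumed to be rational, so $\lambda\in\QQ^r$. Let $\Sigma$ be its normal fan, ordered by inclusion, and let $F_\sigma$ be the face with normal cone $\sigma$. Put
\[
p:=-\frac{y}{1+y}.
\]
A bar denotes the automorphism $y\mapsto1/y$ of $\QQ(y)$, so that $\bar p=-1-p$.

A \emph{weight} is a family $w=(w_\sigma)_{\sigma\in\Sigma}$ of elements of $\QQ(y)$. Its generating function and its \emph{dual} are
\[
G^w_\varphi(q,y):=(1+y)^{n+d}\sum_{\sigma\in\Sigma}w_\sigma D_{\varphi,F_\sigma}(q),
\qquad
w^*_\sigma:=(-1)^{\dim\sigma}\sum_{\tau\le\sigma}\overline{w_\tau}.
\]

Write $g_\sigma:=\tilde g_{F_\sigma}$. These polynomials are characterized by $g_0=1$ and, for $k=\dim\sigma>0$, by
\begin{equation}\label{eq:g}
\deg g_\sigma<\tfrac k2,\qquad x^kg_\sigma(\tfrac1x)=\sum_{\tau\le\sigma}g_\tau(x)(x-1)^{k-\dim\tau};
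\end{equation}
see \cite[\S3.16]{stanley} or \cite[\S2]{bgm}. In particular $g_\sigma=1$ for simplicial $\sigma$. Since $1+1/p=-1/y$, the function \eqref{eq:G} is $G^w_\varphi$ for the \emph{Stanley weight}
\[
w_\sigma=p^{\dim\sigma}g_\sigma(1+\tfrac1p).
\]
For $k=\dim\sigma>0$ this is a polynomial in $p$ of degree at most $k$, divisible by $p^{\lfloor k/2\rfloor+1}$. Setting $x=1+1/p$ in \eqref{eq:g} gives $\sum_{\tau\le\sigma}w_\tau=(1+p)^kg_\sigma(p/(1+p))$, and hence $w^*=w$.

\subsection{}
Let $A\subseteq\{1,\dots,r\}$ index a set of facets with a common point; $A=\emptyset$ is allowed. We call the cone $C_A$ generated by $\{u_i\mid i\in A\}$ a \emph{cell}. The cones of $\Sigma$ are cells, and so are the faces of any cell. For a cell $C$, let $\sigma_C$ be the smallest cone of $\Sigma$ containing $C$, and abbreviate $\sigma_{C_A}$ to $\sigma_A$. The relative interiors satisfy $C^\circ\subseteq\sigma_C^\circ$.

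Let $\III$ be the simplicial complex of those $A$ for which, in addition, the $u_i$ with $i\in A$ are linearly independent. For $A\in\III$ put
\[
L_A:=\{\sigma_B\mid B\subseteq A\}=\{\tau\in\Sigma\mid C_A\cap\tau^\circ\ne\emptyset\}.
\]
Thus $L_A$ records the faces of $P$ that are intersections of facets from $A$. If $A_\tau:=\{i\in A\mid u_i\in\tau\}$, then $C_A\cap\tau=C_{A_\tau}$, and $\tau\mapsto A_\tau$ is strictly increasing on $L_A$. Let $\nu_A(\tau)$ be the proportion of the maximal chains of the interval $[0,\tau]$ of $\Sigma$ that lie in $L_A$.

Finally, for $\rho\le\tau$ in a finite poset $L$, the \emph{zeta polynomial} is $Z_L(\rho,\tau;x):=\sum_j n_j\binom xj$, where $n_j$ counts the chains $\rho=\rho_0<\dots<\rho_j=\tau$ in $L$. It is the $(\rho,\tau)$ entry of the $x$th power of the zeta matrix of $L$ \cite[\S3.12]{stanley}.

\begin{defn}\label{def:W}
For a weight $w$ and $A\in\III$, put
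\[
W_A:=\sum_{\tau\in L_A}\ \sum_{\substack{\rho\in\Sigma\\ \rho\le\tau}}(-1)^{|A|-\dim\tau}\,w_\rho\,Z_\Sigma(\rho,\tau;-p)\,\nu_A(\tau)\,Z_{L_A}(\tau,\sigma_A;-p).
\]
We write $W_A^*$ for the same expression formed from $w^*$.
\end{defn}

Apart from $w$, only the face lattice of $P$ enters this definition. Let $[X]$ denote the indicator function of $X\subseteq V^*$, and let $\VVV$ be the $\QQ$-span of the functions $[C^\circ]$, where $C$ runs over the cells. It also contains every $[C]$.

\begin{thm}\label{thm:cones}
Let $w$ be any weight.
\begin{enumerate}
\item There is a linear map $W\colon\VVV\to\QQ(y)$ with $W[\sigma^\circ]=w_\sigma$ for all $\sigma\in\Sigma$ and $W[C_A^\circ]=W_A$ for all $A\in\III$.
\item For all $A\in\III$ we have $W^*_A=(-1)^{|A|}\sum_{B\subseteq A}\overline{W_B}$.
\end{enumerate}
\end{thm}

\subsection{}
The proof uses several operators on $\VVV$. The first is the classical duality of constructible functions \cite{schapira}, a linear involution with
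\[
\DD[C^\circ]=(-1)^{\dim C}[C],\qquad \DD[C]=(-1)^{\dim C}[C^\circ].
\]
To define it, let $(\DD f)(\xi)$ be the integral of $f$ over a small open cube around $\xi$ with respect to the compactly supported Euler characteristic. This gives the first formula, and the second follows from Euler's relation.

We have $\VVV=\bigoplus_{\sigma\in\Sigma}\VVV(\sigma)$, where $\VVV(\sigma)$ is spanned by the $[C^\circ]$ with $\sigma_C=\sigma$. The operator $\DD$ maps $\VVV(\sigma)$ into $\bigoplus_{\tau\le\sigma}\VVV(\tau)$, so it is block triangular. Its block diagonal part $\DD_0$ is therefore an involution too, and it is given by
\begin{equation}\label{eq:D0}
\DD_0[C^\circ]=(-1)^{\dim C}[C\cap\sigma_C^\circ].
\end{equation}
It follows that $U:=\DD\DD_0$ is unipotent, so $U^x:=\sum_j\binom xj(U-1)^j$ is polynomial in $x$. Both involutions conjugate $U$ to $U^{-1}$, whence
\begin{equation}\label{eq:dihedral}
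\DD U^x=U^{-x}\DD,\qquad \DD_0U^x=U^{-x}\DD_0.
\end{equation}

Applying $U$ to \eqref{eq:D0} gives $U[C\cap\sigma_C^\circ]=[C]$. Taking $C=\tau\in\Sigma$, we see that $U$ acts on the functions $[\tau^\circ]$ by the zeta matrix of $\Sigma$. Taking $C=C_A\cap\tau$ with $\tau\in L_A$, we see that it acts on the functions $[C_A\cap\tau^\circ]$ by the zeta matrix of $L_A$. Hence
\begin{equation}\label{eq:zeta}
\begin{aligned}
U^x[\tau^\circ]&=\sum_{\rho\le\tau}Z_\Sigma(\rho,\tau;x)\,[\rho^\circ],\\
U^x[C_A\cap\sigma_A^\circ]&=\sum_{\tau\in L_A}Z_{L_A}(\tau,\sigma_A;x)\,[C_A\cap\tau^\circ].
\end{aligned}
\end{equation}

Next pick a point $\xi_\tau\in\tau^\circ$ for each $\tau\in\Sigma$. To a maximal chain $0=\tau_0<\dots<\tau_k=\tau$ in $[0,\tau]$ attach the \emph{sample point}
\[
\xi_{\tau_1}+\varepsilon\xi_{\tau_2}+\dots+\varepsilon^{k-1}\xi_{\tau_k}\in\tau^\circ .
\]
We take $\varepsilon>0$ so small that the cells containing each sample point no longer depend on $\varepsilon$. Let $\mu_\tau(f)$ be the mean of $f$ over the sample points of all maximal chains in $[0,\tau]$, and put
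\[
\EE f:=\sum_{\tau\in\Sigma}\mu_\tau(f)\,[\tau^\circ].
\]
This is a projection of $\VVV$ onto the span $\VVV_\Sigma$ of the $[\tau^\circ]$.

\begin{lem}\label{lem:E}
We have $\mu_\tau\DD_0=(-1)^{\dim\tau}\mu_\tau$, and $\EE$ commutes with $\DD_0$. Moreover $\mu_\tau[C_A]=\nu_A(\tau)$ for $A\in\III$.
\end{lem}

\begin{proof}
Let $k=\dim\tau$. The vectors $\xi_{\tau_1},\dots,\xi_{\tau_k}$ are linearly independent, so for small $\varepsilon$ the sample point lies in no cell of dimension less than $k$. Thus $\mu_\tau[C^\circ]=\mu_\tau[C\cap\sigma_C^\circ]$ for every cell $C$, and both sides vanish unless $\sigma_C=\tau$ and $\dim C=k$. By \eqref{eq:D0} this proves the first claim. The second follows, because $\DD_0[\tau^\circ]=(-1)^k[\tau^\circ]$.

For the last claim we show that a sample point lies in $C_A$ exactly when its chain lies in $L_A$. Suppose the point lies in $C_A$ for all small $\varepsilon$. If a linear form is nonnegative on $C_A$, then its first nonzero value on $\xi_{\tau_1},\dots,\xi_{\tau_k}$, if there is one, is positive. So each partial sum $\xi_{\tau_1}+\dots+\varepsilon^{j-1}\xi_{\tau_j}\in\tau_j^\circ$ lies in $C_A$ for small $\varepsilon$, and $\tau_j\in L_A$.

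Conversely, suppose the chain lies in $L_A$. The sets $A_{\tau_j}$ increase strictly, and $|A_{\tau_j}|\le j$ by linear independence, so we can write $A_{\tau_j}=\{i_1,\dots,i_j\}$. Express $\xi_{\tau_j}$ in the basis $u_{i_1},\dots,u_{i_k}$ of $\Span\tau$. Its coordinates after the $j$th vanish, and the $j$th is positive because $\tau_{j-1}$ is a facet of $\tau_j$. So all coordinates of the sample point are positive for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
Put
\[
\Pi_x:=U^{-x}\,\EE\,U^x .
\]
Since $U$ preserves $\VVV_\Sigma$, this is again a projection onto $\VVV_\Sigma$, after extending scalars. Regard $w$ as the linear form $[\sigma^\circ]\mapsto w_\sigma$ on $\VVV_\Sigma\otimes\QQ(y)$, and define $W:=w\circ\Pi_p$. Then $W[\sigma^\circ]=w_\sigma$.

By \eqref{eq:D0} we have $[C_A^\circ]=(-1)^{|A|}\DD_0[C_A\cap\sigma_A^\circ]$. So \eqref{eq:dihedral} and Lemma \ref{lem:E} give
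\[
\mu_\tau\bigl(U^p[C_A^\circ]\bigr)=(-1)^{|A|-\dim\tau}\mu_\tau\bigl(U^{-p}[C_A\cap\sigma_A^\circ]\bigr).
\]
By \eqref{eq:zeta} this equals $(-1)^{|A|-\dim\tau}\nu_A(\tau)Z_{L_A}(\tau,\sigma_A;-p)$ for $\tau\in L_A$, and it vanishes for other $\tau$. Multiplying by $w(U^{-p}[\tau^\circ])=\sum_{\rho\le\tau} w_\rho Z_\Sigma(\rho,\tau;-p)$ and summing over $\tau$ shows that $W[C_A^\circ]=W_A$. This proves (1).

For (2), note that $\DD=U\DD_0=\DD_0U^{-1}$. By Lemma \ref{lem:E} we get $\DD\EE\DD=U\EE U^{-1}$, and then by \eqref{eq:dihedral}
\[
\DD\,\Pi_p\,\DD=U^{p+1}\,\EE\,U^{-p-1}=\Pi_{\bar p}.
\]
As linear forms, $w^*=\bar w\circ\DD$. Hence for $f\in\VVV$,
\[
w^*(\Pi_pf)=\bar w(\Pi_{\bar p}\DD f)=\overline{W(\DD f)}.
\]
Now take $f=[C_A^\circ]$, for which $\DD f=(-1)^{|A|}\sum_{B\subseteq A}[C_B^\circ]$.
\end{proof}

\begin{prop}\label{prop:c}
Let $w$ be the Stanley weight and put $c_A(y):=(1+y)^{|A|}W_A$.
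\begin{enumerate}
\item $c_A\in\QQ[y]$, with $c_\emptyset=1$ and $c_A(0)=0$ for $A\ne\emptyset$.
\item If $\sigma_A$ is simplicial, then $c_A=(-y)^{|A|}$.
\item If $P=P'\times P''$ and correspondingly $A=A'\sqcup A''$, then $c_A=c_{A'}c_{A''}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In Definition \ref{def:W}, the factor $w_\rho Z_\Sigma(\rho,\tau;-p)$ has degree at most $\dim\tau$ in $p$. If $\nu_A(\tau)\neq0$, then $|A_\tau|=\dim\tau$, so chains in $L_A$ starting at $\tau$ have length at most $|A|-\dim\tau$. Thus $W_A$ is a polynomial in $p$ of degree at most $|A|$, and $c_A\in\QQ[y]$. At $p=0$ only the term $\rho=\tau=\sigma_A$ can survive, and $w_{\sigma_A}$ vanishes there unless $A=\emptyset$.

(2) Here $C_A=\sigma_A$, so $W_A=w_{\sigma_A}=p^{|A|}$ by Theorem \ref{thm:cones}(1).

(3) We have $\Sigma=\Sigma'\times\Sigma''$ and $L_A=L_{A'}\times L_{A''}$. Zeta polynomials are multiplicative on products of posets, and $g$-polynomials are multiplicative by \eqref{eq:g}. A maximal chain of $[0,\tau'\times\tau'']$ consists of a maximal chain in each factor together with a shuffle. It lies in $L_A$ if and only if the two chains lie in $L_{A'}$ and $L_{A''}$. So $\nu_A$ is multiplicative as well.
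\end{proof}

\section{The Todd Operator Formula}\label{s:todd}

\subsection{}
We first describe the chambers. A \emph{basis} is a set $B\in\III$ with $|B|=n$. Let $(m_i^B)_{i\in B}$ be the basis of $V$ dual to $(u_i)_{i\in B}$, and put
\[
\Ind B:=\Bigl[N:\sum_{i\in B}\ZZ u_i\Bigr],\qquad v_B(b):=-\sum_{i\in B}b_im_i^B\quad(b\in\RR^r).
\]
Thus $v_B(\lambda)$ is the vertex of $P$ with normal cone $\sigma_B$. Consider the linear forms
\begin{equation}\label{eq:walls}
h\longmapsto\ip{v_B(h)}{u_j}+h_j\qquad(B\text{ a basis},\ j\notin B,\ u_j\in\sigma_B).
\end{equation}
A \emph{chamber} is a connected component $\cc$ of the set where none of them vanishes. Let $T_\cc\subseteq\III$ be the complex generated by the bases $B$ all of whose forms \eqref{eq:walls} are positive on $\cc$.

\begin{lem}\label{lem:chambers}
Fix $t>0$ and let $h$ be sufficiently small. If $h\in\cc$, then $P[t\lambda+h]$ is simple with normal fan $\{C_A\mid A\in T_\cc\}$. If $h$ is in the closure of $\cc$, then for each basis $B\in T_\cc$ the point $v_B(t\lambda+h)$ is a vertex of $P[t\lambda+h]$ whose normal cone is a cell containing $C_B$. In that case $\{C_A\mid A\in T_\cc\}$ refines the normal fan of $P[t\lambda+h]$.
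\end{lem}

\begin{proof}
A vertex of $P[t\lambda+h]$ is the solution of $n$ independent facet equations. For small $h$, the solution of the same equations at $h=0$ must lie in $tP$, so the equations are indexed by a basis $B$. Conversely, let $B$ be a basis. At $v_B(t\lambda+h)$ the inequalities with $u_j\notin\sigma_B$ hold strictly for small $h$, and the left sides of the other inequalities with $j\notin B$ are the forms \eqref{eq:walls}. This proves the first two statements. The last follows because the cones $C_B$ with $B\in T_\cc$ cover $V^*$.
\end{proof}

\subsection{}\label{ss:ideal}
For $z\in V^*\otimes\CC$ and a basis $B$, define $z^B\in\CC^r$ by $z_i^B=-\ip{m_i^B}{z}$ for $i\in B$ and $z^B_i=0$ otherwise. Then $\ip{v_B(b)}{z}=\sum_ib_iz_i^B$. For generic $z$ put
\[
I^\cc(b;z):=\sum_{\text{bases }B\in T_\cc}\frac{e^{\ip{v_B(b)}{z}}}{\Ind B\,\prod_{i\in B}z_i^B}.
\]
By Brion's formula \cite{brion,bv1} and Lemma \ref{lem:chambers}, this equals $\int_{P[b]}e^{\ip xz}dx$ when $b=t\lambda+h$ with $h\in\cc$ small. Expand it according to degree in $z$. The part of degree $d$ is a homogeneous polynomial of degree $n+d$ in $b$, and the parts of negative degree vanish. The functions $\ip{\,\cdot\,}{z}^d/d!$ span the homogeneous polynomials of degree $d$. So for each $\varphi$ there is a homogeneous polynomial $I^\cc_\varphi(b)$ of degree $n+d$ that equals $\int_{P[b]}\varphi$ for all such $b$.

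Letting $\partial_i$ act as $\partial/\partial b_i$, we have for any power series $\Theta$, degree by degree in $z$,
\begin{equation}\label{eq:symbol}
\Theta(\partial)I^\cc(b;z)=\sum_{\text{bases }B\in T_\cc}\Theta(z^B)\,\frac{e^{\ip{v_B(b)}{z}}}{\Ind B\,\prod_{i\in B}z_i^B}.
\end{equation}
Write $\partial^A:=\prod_{i\in A}\partial_i$, and let $J$ be the ideal generated by the $\partial^A$ with $A\notin\III$. By \eqref{eq:symbol}, $J$ annihilates every $I_\varphi^\cc$. The symbol $\equiv$ denotes congruence modulo $J$.

\subsection{}
Let $\Gamma$ be the finite set of $\gamma\in[0,1)^r$ such that the support of $\gamma$ belongs to $\III$ and $\sum_i\gamma_iu_i\in N$. Put $a_i(\gamma):=\exp(2\pi\sqrt{-1}\,\gamma_i)$. For a root of unity $a$ and a rational number $s$ with fractional part $\{s\}$, define power series in $X$ by
\[
\theta(a,s,X):=\frac{a^{-\lfloor s\rfloor}\,Xe^{-\{s\}X}}{1-ae^{-X}},\qquad
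\delta(a,s,X):=\begin{cases}a^{-s}X&\text{if }s\in\ZZ,\\0&\text{otherwise.}\end{cases}
\]

\begin{defn}\label{def:Td}
For a weight $w$ and $s\in\QQ^r$, put
\begin{equation}\label{eq:Tdgen}
\Td^w_y(s,\partial):=\sum_{\gamma\in\Gamma}\sum_{A\in\III}W_A\prod_{i\in A}\delta_i\prod_{i\notin A}\theta_i,
\end{equation}
where $\delta_i$ and $\theta_i$ are the values of $\delta$ and $\theta$ at $(a_i(\gamma),s_i,(1+y)\partial_i)$. For a lattice polytope, $\Td_y(P,\partial)$ denotes this series for the Stanley weight and $s=0$. Explicitly,
\begin{equation}\label{eq:Tdlattice}
\Td_y(P,\partial)=\sum_{\gamma\in\Gamma}\sum_{A\in\III}c_A(y)\,\partial^A\prod_{i\notin A}\frac{(1+y)\partial_i}{1-a_i(\gamma)e^{-(1+y)\partial_i}}.
\end{equation}
\end{defn}

\begin{thm}\label{thm:main}
Let $P$ be an $n$-dimensional rational polytope and $w$ a weight.
\begin{enumerate}
\item Let $q\in\ZZ_{>0}$, and suppose $y>-1$ is not a pole of $w$. Then the function $\Td^w_y(q\lambda,\partial)\int_{\tilde P_q(h)}\varphi$, defined for small $h$ in the chambers, extends continuously to a neighborhood of $h=0$. Its value at $h=0$ is $G^w_\varphi(q,y)$.
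\item For all $s\in\QQ^r$ we have $\Td^{w^*}_y(s,\partial)\equiv\Td^w_{1/y}(-s,-y\partial)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:recip}
The function $G^w_\varphi(q,y)$ is a quasipolynomial in $q$, and
\[
G^{w^*}_\varphi(q,y)=(-y)^{n+d}\,G^w_\varphi(-q,\tfrac1y).
\]
\end{cor}

\begin{proof}
Fix a chamber $\cc$. By Theorem \ref{thm:main}(1), $G^w_\varphi(q,y)$ is the value of $\Td^w_y(q\lambda,\partial)I_\varphi^\cc$ at $(1+y)q\lambda$. The operator is periodic in $q$, so this expression is a quasipolynomial defined for all $q\in\ZZ$. For any series $\Theta$, homogeneity gives
\[
(-y)^{n+d}\bigl(\Theta(\partial)I^\cc_\varphi\bigr)(-b/y)=\bigl(\Theta(-y\partial)I^\cc_\varphi\bigr)(b).
\]
Take $b=(1+y)q\lambda$ and $\Theta=\Td^w_{1/y}(-q\lambda,\,\cdot\,)$, and apply Theorem \ref{thm:main}(2).
\end{proof}

For lattice polytopes the corollary is the reciprocity theorem of \cite{ms} in different coordinates, and for the Stanley weight it is \eqref{eq:recip}.

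\section{Proofs of Theorems \ref{thm:main} and \ref{thm:intro1}}\label{s:proof}

\subsection{}\label{ss:facts}
We use the following theorems of Brion, Lawrence and Khovanskii--Pukhlikov; see \cite{barvinok}. To each rational polyhedron $Q\subseteq V$ is attached a meromorphic function $S(Q)(z)$ that depends linearly on $[Q]$. It is zero if $Q$ contains a line. Otherwise it is the continuation of $\sum_{m\in M\cap Q}e^{\ip mz}$. If $Q$ is a polytope, then $S(Q)$ is the sum of the values of $S$ on the tangent cones at its vertices. We also use that passing to dual cones, $[K]\mapsto[K^\vee]$, preserves linear relations among closed polyhedral cones.

In the next two statements, $(W_A)_{A\in\III}$ is an \emph{arbitrary} family of scalars, and $\Theta$ is the series \eqref{eq:Tdgen} built from it with $s=q\lambda$. We write $Y:=1+y>0$.

\begin{lem}\label{lem:vertex}
For each basis $B$,
\[
\Theta(z^B)\,\frac{e^{Y\ip{v_B(s)}{z}}}{\Ind B\,\prod_{i\in B}z_i^B}
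=Y^n\sum_{A\subseteq B}W_A\,S\bigl(v_B(s)+(C_B^\vee\cap C_A^\perp)\bigr)(Yz).
\]
\end{lem}

\begin{proof}
At $X=0$ the series $\delta$ vanishes, while $\theta$ is $1$ if $a=1$ and $0$ otherwise. So $\Theta(z^B)$ involves only the terms with $A\subseteq B$ and $\gamma$ supported in $B$, and only the factors with $i\in B$. For $\operatorname{Re}X>0$,
\[
\frac{e^{s_iX}}{X}\,\theta(a,s_i,X)=\sum_{k\in\ZZ,\ k\le s_i}a^{-k}e^{kX},\qquad
\frac{e^{s_iX}}{X}\,\delta(a,s_i,X)=\sum_{k\in\ZZ,\ k=s_i}a^{-k}e^{kX}.
\]
Use these with $X=Yz_i^B$ and multiply over $i\in B$. Index the resulting terms by the points $m=-\sum_{i\in B} k_im_i^B$. The conditions on the $k_i$ say that $m\in v_B(s)+(C_B^\vee\cap C_A^\perp)$, and the term of $m$ is
\[
\exp\Bigl(2\pi\sqrt{-1}\,\Bigl\langle m,\sum_i\gamma_iu_i\Bigr\rangle\Bigr)\,e^{\ip{m}{Yz}}.
\]
As $\gamma$ varies, $\sum\gamma_iu_i$ runs through the cosets of $\sum_{i\in B}\ZZ u_i$ in $N$. So the first factor sums to $\Ind B$ if $m\in M$, and to $0$ otherwise.
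\end{proof}

\begin{prop}\label{prop:master}
Let $h$ be a small point in the closure of $\cc$, and let $\Sigma_h$ be the normal fan of $\tilde P_q(h)$. For a maximal cone $C\in\Sigma_h$, let $\tilde v_C$ be the corresponding vertex of $\tilde P_q(h)$, and let $v_C$ be the vertex of $qP$ whose normal cone contains $C$. For $K\in\Sigma_h$ put
\[
W^\cc_K:=\sum_{A\in T_\cc,\ C_A^\circ\subseteq K^\circ}W_A .
\]
Then the value of $\Theta(\partial)I^\cc(b;z)$ at $b=Ys+h$ is
\begin{equation}\label{eq:master}
Y^n\sum_{\substack{C\in\Sigma_h\\ \dim C=n}}e^{\ip{\tilde v_C-Yv_C}{z}}\sum_{K\le C}W_K^\cc\,S\bigl(v_C+(C^\vee\cap K^\perp)\bigr)(Yz).
\end{equation}
In particular,
\begin{equation}\label{eq:atzero}
\bigl(\Theta(\partial)I^\cc_\varphi\bigr)(Ys)=Y^{n+d}\sum_{\sigma\in\Sigma}\Bigl(\sum_{A\in T_\cc,\ \sigma_A=\sigma}W_A\Bigr)D_{\varphi,F_\sigma}(q).
\end{equation}
\end{prop}

\begin{proof}
Insert Lemma \ref{lem:vertex} into \eqref{eq:symbol}, and group the bases $B$ by the maximal cone $C\in\Sigma_h$ that contains $C_B$. By Lemma \ref{lem:chambers} we have $v_B(s)=v_C$ and $v_B(h)=\tilde v_C-Yv_C$. To obtain \eqref{eq:master} it remains to show that, for $K\le C$ and $A\in T_\cc$ with $C_A^\circ\subseteq K^\circ$,
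\begin{equation}\label{eq:star}
\sum_BS\bigl(v_C+(C_B^\vee\cap C_A^\perp)\bigr)=S\bigl(v_C+(C^\vee\cap K^\perp)\bigr),
\end{equation}
where $B$ runs over the bases in $T_\cc$ with $A\subseteq B$ and $C_B\subseteq C$.

Take tangent cones at a point of $C_A^\circ$. This shows that the cones $C_B+\Span C_A$ cover $C+\Span K$ and overlap only in cones of dimension less than $n$. By inclusion-exclusion, $[C+\Span K]-\sum_B[C_B+\Span C_A]$ is a combination of indicator functions of such cones. Their duals contain lines. Dualizing, translating by $v_C$ and applying $S$ gives \eqref{eq:star}.

For $h=0$ we have $\Sigma_h=\Sigma$ and $\tilde v_C=Yv_C$. For fixed $\sigma$, the sets $v_C+(C^\vee\cap\sigma^\perp)$ with $C\ge\sigma$ are the tangent cones at the vertices of $qF_\sigma$. So \eqref{eq:master} becomes $Y^n\sum_\sigma W^\cc_\sigma\sum_{m\in M\cap qF_\sigma}e^{Y\ip mz}$. Its part of degree $d$ in $z$ gives \eqref{eq:atzero}.
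\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $W_A$ be as in Definition \ref{def:W}. By Lemma \ref{lem:chambers}, each $K\in\Sigma_h$ is a cell, and $K^\circ$ is the disjoint union of the sets $C_A^\circ$, $A\in T_\cc$, that it contains. Theorem \ref{thm:cones}(1) therefore gives $W^\cc_K=W[K^\circ]$. Hence \eqref{eq:master} is the same for all chambers whose closure contains $h$. Taking parts of degree $d$, we see that near $h=0$ the polynomials $(\Theta(\partial)I_\varphi^\cc)(Ys+h)$ agree wherever the closed chambers overlap. They thus define a continuous function. Its value at $0$ is $G_\varphi^w(q,y)$, by \eqref{eq:atzero} and because $W[\sigma^\circ]=w_\sigma$.

(2) Checking the cases $s\in\ZZ$ and $s\notin\ZZ$ separately, one finds
\begin{align*}
\theta(a^{-1},-s,-X)&=\theta(a,s,X)-\delta(a,s,X),\\
\delta(a^{-1},-s,-X)&=-\delta(a,s,X).
\end{align*}
Replacing $(y,\partial)$ by $(1/y,-y\partial)$ changes the sign of $(1+y)\partial_i$. The map $\gamma\mapsto-\gamma\bmod\ZZ^r$ permutes $\Gamma$ and inverts each $a_i(\gamma)$. Therefore
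\[
\Td^w_{1/y}(-s,-y\partial)=\sum_{\gamma\in\Gamma}\sum_{B\in\III}\overline{W_B}\prod_{i\in B}(-\delta_i)\prod_{i\notin B}(\theta_i-\delta_i).
\]
Expand the last product. A term $\prod_{i\in A}\delta_i\prod_{i\notin A}\theta_i$ lies in $J$ if $A\notin\III$. If $A\in\III$, its coefficient is $(-1)^{|A|}\sum_{B\subseteq A}\overline{W_B}$, which is $W_A^*$ by Theorem~\ref{thm:cones}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
Let $P$ be a lattice polytope and $w$ the Stanley weight. The coefficients of \eqref{eq:Tdlattice} are polynomials in $y$ by Proposition \ref{prop:c}(1). They lie in $\QQ[y]$, because Galois conjugation permutes the tuples $(a_i(\gamma))_i$, $\gamma\in\Gamma$.

Since $q\lambda\in\ZZ^r$, the term of $\gamma$ in $\Td^w_y(q\lambda,\partial)$ is $\prod_ia_i(\gamma)^{-q\lambda_i}$ times its term in $\Td^w_y(0,\partial)$. Choose a vertex $v\in M$ lying on all facets in the support of $\gamma$. Then $-\sum\gamma_i\lambda_i=\ip{v}{\sum\gamma_iu_i}\in\ZZ$, so the factor is $1$. Thus $\Td_y^w(q\lambda,\partial)=\Td_y(P,\partial)$, and (1) and (2) follow from Theorem \ref{thm:main} and $w^*=w$.

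If every $c_A$ is replaced by $(-y)^{|A|}$, then \eqref{eq:Tdlattice} becomes congruent to the \emph{product operator}
\begin{equation}\label{eq:prod}
\sum_{\gamma\in\Gamma}\ \prod_{i=1}^r\Bigl(\frac{(1+y)\partial_i}{1-a_i(\gamma)e^{-(1+y)\partial_i}}-y\partial_i\Bigr).
\end{equation}
For simple $P$ this is the operator of \cite{bgm}. For $y=0$ it is the operator of \cite{bv2}, up to terms that act by zero in the chamber used there. By Proposition \ref{prop:c}, the replacement changes nothing in either case, which proves (3). Part (4) follows from Proposition \ref{prop:c}(3), since $\Gamma$ and $\III$ for $P'\times P''$ are the products of the corresponding sets for the factors.
\end{proof}

So far derivatives have been taken inside the chambers. Taken across the walls, they could produce delta functions. These can be removed by a reduction to squarefree monomials, of the kind used in \cite{cmss} and \cite{lenz}.

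\begin{prop}\label{prop:dist}
The series $\Td^w_y(q\lambda,\partial)$ is congruent to a series whose homogeneous parts, applied to $\int_{\tilde P_q(h)}\varphi$ in the sense of distributions, give locally bounded functions. Near $h=0$ the parts of degree greater than $n+d$ give zero, and the others add up to the continuous function of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
For $m\in M\otimes\QQ$ put $\nabla_m:=\sum_j\ip m{u_j}\partial_j$. We claim that every monomial is congruent to a combination of products $\partial^A\nabla_{m_1}\cdots\nabla_{m_l}$ of the same degree, with $A\in\III$. Indeed, suppose a monomial has support $A\in\III$ and is divisible by $\partial_i^2$. Choose $m$ with $\ip m{u_i}=1$ and $\ip m{u_j}=0$ for the other $j\in A$. Replace one factor $\partial_i$ by $\nabla_m-\sum_{j\notin A}\ip m{u_j}\partial_j$, and use induction on the degree minus the size of the support.

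The flow of $\nabla_m$ translates $P[b]$ in the direction $-m$. So $\nabla_m$ sends $\int_{P[b]}\varphi$ to $\int_{P[b]}\psi$ for another polynomial $\psi$. For $A\in\III$, apply Fubini's theorem in linear coordinates that include the $\ip x{u_i}$ with $i\in A$. It shows that the distribution $\partial^A\int_{P[b]}\psi$ is a constant multiple of the integral of $\psi$ over the slice of $P[b]$ where the inequalities indexed by $A$ are equalities. This is a locally bounded function of $b$.

Rewrite each homogeneous part of $\Td^w_y(q\lambda,\partial)$ as in the claim. The resulting distributions are locally bounded functions, so they are determined by their restrictions to the chambers. There $J$ acts by zero for small $h$, and the proposition follows.
\end{proof}

\section{The Product Operator and the Limits of Regularity}\label{s:sharp}

In this section $P$ is a lattice polytope. The first criterion is a combinatorial counterpart of the fact that small resolutions compute intersection cohomology \cite{gm}.

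\begin{prop}\label{prop:small}
Fix a chamber $\cc$. The product operator \eqref{eq:prod}, applied to $I^\cc_\varphi$ and evaluated at $(1+y)q\lambda$, gives $G_\varphi(q,y)$ for all $\varphi,q,y$ if and only if $\dim\sigma_A<2|A|$ for every nonempty $A\in T_\cc$.
\end{prop}

\begin{proof}
By \eqref{eq:atzero} with $W_A=p^{|A|}$, the product operator gives $G^{w'}_\varphi$, where
\[
w'_\sigma=\sum_{A\in T_\cc,\ \sigma_A=\sigma}p^{|A|}.
\]
For large $q$ every face of $qP$ has a lattice point in its relative interior, and polynomials interpolate arbitrary values on $M\cap qP$. So a weight is determined by its generating functions, and we must decide when $w'$ equals the Stanley weight $w$.

Let $k=\dim\sigma>0$ and $e=\lfloor k/2\rfloor+1$. The stated condition says that $p^e$ divides $w'_\sigma$ for each such $\sigma$. It is necessary, because $p^e$ divides $w_\sigma$.

For the converse, we first show that $w'$ is self-dual. The functions $[C_A^\circ]$ with $A\in T_\cc$ form a basis of a $\DD$-stable space containing $\VVV_\Sigma$. The linear form $W'[C_A^\circ]=p^{|A|}$ on this space extends $w'$. It satisfies $\overline{W'(\DD f)}=W'(f)$, because $(-1)^{|A|}(1+\bar p)^{|A|}=p^{|A|}$. So $w'^*=w'$.

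Now assume the condition, and suppose inductively that $w'_\tau=w_\tau$ for $\tau<\sigma$. Then $\Delta=w_\sigma-w'_\sigma$ satisfies $\Delta=(-1)^k\bar\Delta$. It is divisible by $p^e$, and hence also by $(1+p)^e$. Its degree in $p$ is at most $k<2e$, so $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}(1)]
Every $A\in\III$ belongs to some $T_\cc$. To see this, extend $A$ to a basis $B$, put $h_i=0$ for $i\in B$ and $h_j=1$ otherwise, and perturb $h$ into a chamber. Further, any set of facets with a common point has the same intersection as a maximal subset with independent normals. The criterion thus follows from Proposition \ref{prop:small}. It is automatic for $j=1$, and hence for all $j$ when $n\le3$. The pyramid over a cube is treated in \S\ref{ss:cube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}(2)]
Let $(\alpha_1,\dots,\alpha_4)=(1,1,2,2)$, let $M=\ZZ^5$, and put
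\[
P=\{(x_0,\dots,x_4)\mid x_0\le1,\ \ 0\le x_j\le\alpha_jx_0\text{ for }1\le j\le4\}.
\]
Label the facets $x_0=1$, $x_j=0$ and $x_j=\alpha_jx_0$ by $0$, $j$ and $j'$. Suppose that a series $\Theta$ satisfies Theorem \ref{thm:intro1}(1) for $y=0$ with $C^1$ extensions, and let $\Theta_2$ be its quadratic part.

We first find some coefficients of $\Theta_2$. Fix a chamber $\cc$, and let $\Delta$ be the quadratic part of $\Theta-\Td_0(P,\partial)$. Comparing powers of $q$ shows that $(\Delta(\partial)I^\cc_\varphi)(\lambda)=0$ for all $\varphi$. So the sum \eqref{eq:symbol} for $\Delta$ vanishes at $b=\lambda$. The exponentials of distinct vertices are linearly independent over the rational functions of $z$. Hence $\Delta(z^B)=0$ whenever $v_B(\lambda)$ is a simple vertex, which means that $\Delta$ has no monomial supported in $B$.

Now let $j\ne l$, $i\in\{j,j'\}$ and $k\in\{l,l'\}$. The facets $i$ and $k$ share a vertex with $x_0=1$. This vertex is simple, and its basis $B$ has index $1$. On the variables in $B$, the series $\Td_0(P,\partial)$ therefore restricts to a product of factors $X/(1-e^{-X})$. It follows that the coefficient of $\partial_i\partial_k$ in $\Theta_2$ is $\frac14$.

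Next we use differentiability, with $\varphi=1$. Put $\ell_j(b):=b_0+(b_j+b_{j'})/\alpha_j$. For $b$ near $\lambda$, on the region where $\ell_j$ is the smallest of the four forms, the volume of $P[b]$ is
\[
\Phi_j(b)=4\int_0^{\ell_j}(\ell_1-t)(\ell_2-t)(\ell_3-t)(\ell_4-t)\,dt.
\]
Thus $\Phi_j-\Phi_l=(\ell_j-\ell_l)^3R$, where the polynomial $R$ restricts to $-\frac23\prod_{k\ne j,l}(\ell_k-\ell_j)\neq0$ on the hyperplane $\ell_j=\ell_l$. The regions for $j$ and $l$ meet in an open piece of this hyperplane arbitrarily near $\lambda$. By the $C^1$ hypothesis, $(\ell_j-\ell_l)^2$ divides $\Theta(\partial)(\Phi_j-\Phi_l)$, and hence also its homogeneous part $\Theta_2(\partial)(\Phi_j-\Phi_l)$.

Modulo $(\ell_j-\ell_l)^2$, the latter equals $6\,\Theta_2(\kappa_j-\kappa_l)(\ell_j-\ell_l)R$, where $\kappa_j$ is the gradient of $(b_j+b_{j'})/\alpha_j$. Using the four coefficients found above, we conclude that
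\[
0=\Theta_2(\kappa_j-\kappa_l)=\Theta_2(\kappa_j)+\Theta_2(\kappa_l)-\frac1{\alpha_j\alpha_l}.
\]
The pairs $\{1,2\}$ and $\{3,4\}$ give $\sum_j\Theta_2(\kappa_j)=\frac54$, while the pairs $\{1,3\}$ and $\{2,4\}$ give $\sum_j\Theta_2(\kappa_j)=1$. This is a contradiction.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{}
Both examples use the Stanley weight and have a single nonsimplicial normal cone $\sigma$. Put $e_\tau:=\sum_{\rho\le\tau}w_\rho Z_\Sigma(\rho,\tau;-p)$. For simplicial $\tau\ne0$ this is $(p-p)^{\dim\tau}=0$. So when $\sigma_A=\sigma$, Definition \ref{def:W} reduces to
\begin{equation}\label{eq:isolated}
W_A=(-1)^{|A|}Z_{L_A}(0,\sigma;-p)+\nu_A(\sigma)\,e_\sigma .
\end{equation}

Consider first the square pyramid $|x_1|,|x_2|\le x_3\le1$ of \cite[\S6]{bgm}. Label its base $0$ and its pairs of opposite sides $1,1'$ and $2,2'$. Formula \eqref{eq:isolated} gives $W_A=p^2$ for the two opposite pairs. Since $w_\sigma=2p^3+p^2$, additivity and symmetry give $W_A=p^3$ for the four triples of sides. So here \eqref{eq:Tdlattice} is congruent to the product operator. The set $\Gamma$ consists of $0$ and the two vectors with entries $\frac12$ on an opposite pair.

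Put $Y=1+y$ and $\ell_j=Yq+h_0+(h_j+h_{j'})/2$. In the chamber $\ell_1<\ell_2$, the volume of $\tilde P_q(h)$ is $2\ell_1^2\ell_2-\frac23\ell_1^3$. Applying the operator and setting $h=0$ yields
\[
\tfrac43Y^3q^3+4(1-y)Y^2q^2+\tfrac13(11-14y+11y^2)Yq+(1-y)(1-y+y^2).
\]
This is the polynomial $G_1(q,y)$ found in \cite{bgm} by summing over faces.

\subsection{}\label{ss:cube}
Now let $P\subset\RR^4$ be the pyramid $0\le x_1,x_2,x_3\le x_0\le1$ over a cube, with pairs of opposite sides $j,j'$ for $j=1,2,3$. The normal cone $\sigma$ at the apex is a cone over an octahedron. We have $g_\sigma(x)=1+2x$ and $Z_\Sigma(0,\sigma;x)=2x^4-x^2$, and hence
\[
w_\sigma=3p^4+2p^3,\qquad e_\sigma=w_\sigma-Z_\Sigma(0,\sigma;p)=p^2(1+p)^2.
\]
Up to symmetry there are three sets $A\in\III$ with $\sigma_A=\sigma$. Table \ref{tab:cube} lists the values given by \eqref{eq:isolated}.

\begin{table}[htb]
\begin{center}
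\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
$A$&$Z_{L_A}(0,\sigma;x)$&$\nu_A(\sigma)$&$W_A$\\
\hline\hline
$\{1,1'\}$&$x+2\binom x2$&$0$&$p^2$\\
$\{1,1',2\}$&$x+5\binom x2+4\binom x3$&$0$&$\frac23p^3-\frac12p^2-\frac16p$\\
$\{1,1',2,3\}$&$x+11\binom x2+22\binom x3+12\binom x4$&$\frac14$&$\frac34p^4-\frac16p^3+\frac14p^2+\frac16p$\\
\hline
\end{tabular}
\end{center}
\medskip
\caption{Coefficients for the pyramid over a cube.\label{tab:cube}}
\end{table}

Each complex $T_\cc$ contains exactly one opposite pair, the one for which $h_j+h_{j'}$ is least. It also contains four sets of each of the other two types. The corresponding values of $W_A$ add up to $3p^4+2p^3=w_\sigma$, as Theorem \ref{thm:cones} predicts. The product operator gives instead
\[
p^2+4p^3+4p^4=w_\sigma+\frac{y^2}{(1+y)^4}.
\]
By \eqref{eq:atzero}, it therefore returns $G_1(q,y)+y^2$ for $\varphi=1$, whichever chamber is used.

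\end{document}
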